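# Adaptive online matching in imbalanced markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Freund and Saban proved the competitive ratio max{1,κ}/(1+κ) for online matching with stochastic rewards in κ-imbalanced markets with equal success probabilities. We improve this ratio for every κ by using the outcomes of past matches. Our algorithms allow arbitrary probabilities and vertex weights. We also give an explicit upper bound for all online algorithms. It is exactly attained for all sufficiently small κ, and attained to first order as κ→∞. At κ=1 we obtain a 0.551-competitive algorithm against the standard LP for the general weighted problem, and we lower the best known impossibility bound from 0.594 to 0.5839.

## 1. Model and results

Supply nodes $u$ have weights $r_u\ge0$. Demand nodes $t=1,\dots,T$ are fixed by an oblivious adversary and arrive online. Arrival $t$ reveals probabilities $p_{ut}\in[0,1]$. The algorithm may probe one available node $u$. With probability $p_{ut}$, independently of the past, the probe succeeds, consumes $u$ and earns $r_u$. An *adaptive* algorithm sees the outcome, and a *delayed* one does not. Define

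$$\mathrm{LP}_\kappa=\max\Big\{\sum_{u,t}r_up_{ut}x_{ut}:\ \sum_tp_{ut}x_{ut}\le\kappa\ \ \forall u,\quad \sum_ux_{ut}\le1\ \ \forall t,\quad x\ge0\Big\}.$$

The benchmark is $\mathrm{LP}_1$. Following [1], an instance is *κ-oversupplied* if κ≤1 is the least value with $\mathrm{LP}_\kappa=\mathrm{LP}_1$. It is *κ-undersupplied* if κ≥1 is the greatest value with $\mathrm{LP}_\kappa=\kappa\mathrm{LP}_1$. We call both kinds *κ-imbalanced*.

We say that $c$ is *achievable at κ* if an adaptive algorithm, given κ, earns at least $c\cdot\mathrm{LP}_\kappa$ in expectation on every instance, with arbitrary probabilities and weights. This gives competitive ratio $\max\{1,\kappa\}\,c$ on κ-imbalanced instances. At κ=1 it gives ratio $c$ on all instances.

### Previous results

- **Imbalanced markets.** The main theorem of [1] gives $\max\{1,\kappa\}/(1+\kappa)$ for unit weights and equal probabilities. The same paper shows that delayed algorithms cannot do better, so any improvement must use feedback. I know of no better κ-dependent guarantee for adaptive algorithms.
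- **Arbitrary probabilities.** Against $\mathrm{LP}_1$, the best ratio I know of is greedy's 1/2 [2]. Udwani [3] recently beat 1/2 against the weaker adaptive offline benchmark, which is at most $\mathrm{LP}_1$. His ratios are 0.5314 with weights and 0.5915 without.
- **Special cases.** Against $\mathrm{LP}_1$, the known ratios are 0.576 for equal vanishing probabilities and 0.572 for unequal vanishing probabilities [4], and 0.572 for equal probabilities [5].
- **Impossibility.** The bound 0.621 of Mehta and Panigrahi [6] was improved to 0.597 and then to 0.594 by computer-guided constructions (see the account in [3, §1.3]).

### New results

Let

$$U(\kappa)=1-(1-e^{-\kappa})\exp\Big(\frac1{e^\kappa-1}-\frac1\kappa\Big).$$

**Theorem 1.** No online algorithm has ratio above $\max\{1,\kappa\}\,U(\kappa)$ on κ-imbalanced instances, even with unit weights and equal probabilities. In particular, $U(1)<0.5839$.

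**Theorem 2.** For every κ>0, an explicit constant $c>1/(1+\kappa)$ is achievable. At κ=1, the constant $0.551$ is achievable.

**Theorem 3.** There is $\kappa_0>0$ such that $U(\kappa)$ is achievable for every $\kappa\le\kappa_0$. Hence the optimal competitive ratio in these markets is exactly $U(\kappa)=1-e^{-1/2}\kappa+O(\kappa^2)$.

**Theorem 4.** As κ→∞, the optimal competitive ratio on κ-undersupplied instances is $1-\frac1{2\kappa}+O(\kappa^{-6/5})$.

| κ | Ratio in [1] | Our ratio | Our upper bound |
|---|---|---|---|
| small | $1-\kappa+O(\kappa^2)$ | $U(\kappa)$ | $U(\kappa)$ |
| 1/2 | 2/3 | 0.722 | 0.752 |
| 1 | 1/2 | 0.551 | 0.584 |
| 2 | 2/3 | 0.717 | 0.774 |
| large | $1-\frac{1+o(1)}\kappa$ | $1-\frac{1+o(1)}{2\kappa}$ | $1-\frac{1+o(1)}{2\kappa}$ |

Theorem 2 also improves the weighted ratio 0.5314 of [3], and does so against a stronger benchmark.

These results have limits. Unlike the algorithm of [1], ours need to know κ. The constant $\kappa_0$ is small and is not optimized. At κ=1 a gap remains, and we do not improve the special-case ratios of [4, 5] or the unweighted ratio of [3].

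The price argument below is in the online primal–dual tradition [7], and it splits capacity into slots as in [8]. The probing rule is related to the reweighted sampling used in online correlated selection [9, 10]. Our sampling weights, however, depend on the observed outcomes. All proofs are self-contained.

## 2. Proof of Theorem 1

We truncate the triangular instance of Karp, Vazirani and Vazirani [11]. Take $n$ supply nodes, a uniformly random permutation π and an integer $J<n$. Demand arrives in $n$ batches of $m$ nodes, and every edge has probability $\kappa/m$. Batch $j\le J$ is adjacent to $\pi(j),\dots,\pi(n)$. Batch $j>J$ is adjacent only to $\pi(j)$.

Assigning batch $j$ to $\pi(j)$ shows that $\mathrm{LP}_{\kappa'}=n\min\{\kappa,\kappa'\}$ for all $\kappa'$. So the instance is κ-imbalanced.

Fix an algorithm. Let $A_j\le\kappa$ be its expected number of successes in batch $j$. Let $q_j$ be the expected fraction of $\pi(j),\dots,\pi(n)$ that is available just before batch $j$. For $j\le J$, given the history through batch $j$, the node $\pi(j)$ is uniform in that batch's neighborhood. Hence $q_{j+1}=q_j-A_j/(n-j+1)$.

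Each later batch consumes its neighbor, if available, with probability at most $\theta_m=1-(1-\kappa/m)^m$. The expected reward is therefore at most

$$\sum_{j\le J}A_j+\theta_m(n-J)\Big(1-\sum_{j\le J}\frac{A_j}{n-j+1}\Big).$$

Every $A_j$ has a nonnegative coefficient, so we may replace it by κ. Let $m,n\to\infty$ with $(n-J)/n\to\lambda$. The bound per supply node tends to

$$\kappa(1-\lambda)+(1-e^{-\kappa})\lambda(1+\kappa\ln\lambda).$$

Choosing $\ln\lambda=\frac1{e^\kappa-1}-\frac1\kappa<0$ makes this equal to $\kappa U(\kappa)$. Finally, divide by $\mathrm{LP}_1/n=\min\{1,\kappa\}$. ∎

## 3. The algorithm

The algorithm has two layers. The first splits each arrival into deterministic shares. The second turns the shares into a probe, using feedback.

### 3.1 Shares

This layer has two parameters: a continuous *raising map* $R(y,\eta)\ge y$, defined for $\eta\in[0,1]$, and a continuous nonincreasing *price function* $P(y)$.

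Each node $u$ has an interval $[0,\kappa)$ of *slots*. Their heights form a step function $H_u$, initially zero. To give $u$ a share η of arrival $t$, repeatedly take an interval of slots of lowest height $y$ and raise it to $z=R(y,\eta)$. Stop when the total length raised is $p_{ut}$, using only part of the last interval if necessary. A slot may be raised several times.

We index the raises of $u$ by their cumulative length τ, so arrival $t$ occupies a τ-interval of length $p_{ut}$. Put

$$\beta_{ut}(\eta)=\int_{\text{arrival }t}P(z(\tau))\,d\tau .$$

This is continuous in η. Indeed, the starting heights of the raises are the lowest mass $p_{ut}$ among finitely many atoms. These atoms are the iterates of the old heights under $R(\cdot,\eta)$, so they have fixed masses and move continuously with η.

The algorithm chooses shares $(\eta_{ut})_u$ that maximize $\sum_ur_u\int_0^{\eta_u}\beta_{ut}(s)\,ds$ over $\{\eta\ge0:\sum_u\eta_u\le1\}$. It then performs the corresponding raises. The shares do not depend on any probe outcome.

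Let $X_u$ be the probability that the second layer eventually consumes $u$.

**Lemma 5.** Suppose that $G(0)=0$ and that the final heights satisfy

$$X_u\ge\frac1\kappa\int_0^\kappa G(H_u(i))\,di\quad\text{for all }u.\tag{1}$$

Suppose also that

$$G(z)-G(y)\ge\kappa\,[P(y)-(1-\eta)P(z)]\quad\text{whenever }z=R(y,\eta).\tag{2}$$

Then $\sum_ur_uX_u\ge P(0)\,\mathrm{LP}_\kappa$.

*Proof.* Let $x$ be optimal for $\mathrm{LP}_\kappa$, and write $\beta_{ut}=\beta_{ut}(\eta_{ut})$. Fix $u$. Telescoping (2) within each slot and using (1) gives

$$X_u\ge\int_0^\kappa[P(0)-P(H_u(i))]\,di+\sum_t\eta_{ut}\beta_{ut}.$$

Let $Y$ be the final minimum height. A raise that is not the last in its slot ends at height at most $Y$, because that slot is lowest again later. Since $x_{ut}\le1$ and $\sum_tp_{ut}x_{ut}\le\kappa$,

$$\begin{aligned}\sum_tx_{ut}\,[p_{ut}P(0)-\beta_{ut}]&\le\kappa[P(0)-P(Y)]+\int[P(Y)-P(z(\tau))]^+d\tau\\&\le\int_0^\kappa[P(0)-P(H_u(i))]\,di.\end{aligned}$$

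Combining the two displays,

$$\sum_ur_uX_u\ge P(0)\mathrm{LP}_\kappa+\sum_t\sum_ur_u\beta_{ut}(\eta_{ut}-x_{ut}).$$

Each inner sum is nonnegative by first-order optimality of the shares. ∎

### 3.2 Probes

This layer uses a cap $w\in(1,\infty]$ and deterministic bids $0\le b_{ut}\le\eta_{ut}$. Let $W(q)=\min\{1/q,w\}$. Each available node keeps a number $q_u\in(0,1]$, initially 1. At arrival $t$, set

$$Z_{ut}=\sum_{v\ne u\text{ available}}b_{vt}W(q_v).$$

For each available $u$ with $b_{ut}p_{ut}>0$, start from $q_u$ and run

$$q'=-q\,\frac{b_{ut}W(q)}{b_{ut}W(q)+Z_{ut}}\tag{3}$$

for time $p_{ut}$, with $Z_{ut}$ held fixed. Call the result $q_u^+$, which is positive. Probe $u$ with probability $(1-q_u^+/q_u)/p_{ut}$. Then replace every such $q_u$ by $q_u^+$, whether or not $u$ was probed.

The speed $|q'|$ in (3) is nondecreasing in $q$, so it is largest at the start. Thus $u$ is probed with probability at most $b_{ut}W(q_u)/\sum_{v\text{ available}}b_{vt}W(q_v)$. These probabilities sum to at most 1, so the rule is feasible.

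Let $M_u=\mathbf 1\{u\text{ available}\}/q_u$.

**Lemma 6.** For each $u$ there is a probability measure $\mathbb P^u$, under which $u$ is never consumed, such that:

1. $1-X_u=\mathbb E^u[\text{final value of }q_u]$.
2. At every arrival, $\mathbb E^u\prod_{v\in A}M_v\le1$ for every set $A$ not containing $u$.

In particular, $\mathbb E^uZ_{ut}\le1-b_{ut}$. If $w<\infty$, then also $Z_{ut}\le w(1-b_{ut})$.

*Proof.* Given the past, an available node $v$ is consumed with probability $d_v=1-q_v^+/q_v$, and these events are disjoint. So in conditional expectation one arrival multiplies $\prod_{v\in A}M_v$ by

$$\frac{1-\sum_{v\in A}d_v}{\prod_{v\in A}(1-d_v)}\le1,$$

with equality when $|A|=1$. Thus each product is a supermartingale, and $M_u$ is a martingale of mean 1.

Let $\mathbb P^u$ have the final value of $M_u$ as its density. Item 1 is immediate. Item 2 follows from the supermartingale for $A\cup\{u\}$. The last claims follow from $Z_{ut}=\sum_{v\ne u}b_{vt}\min\{M_v,w\}$. ∎

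Lemma 6 reduces the analysis to a single node. From now on we fix $u$, drop its index, and take expectations under $\mathbb P^u$.

### 3.3 Three tools

**A clock.** For finite $w$, let $Q$ solve $Q'=-\min\{1,wQ\}$ with $Q(0)=1$. Thus $Q(\sigma)=1-\sigma$ for $\sigma\le1-1/w$, and $Q(\sigma)=w^{-1}e^{w-1-w\sigma}$ afterwards. This function is convex and log-concave. Substituting $q=Q(\sigma)$ in (3) gives $\sigma'=b/(bW(q)+Z)$. Therefore

$$1-X\le\mathbb E\,Q\Big(\sum_t\frac{p_tb_t}{wb_t+Z_t}\Big).\tag{4}$$

**A price function.** If $G$ has a continuous derivative $g$, condition (2) reads

$$\int_y^z(g+\kappa P')\ge\kappa\eta P(z).\tag{5}$$

For nonnegative nonincreasing $g$, we will use

$$P(y)=\frac1\kappa\int_0^\infty e^{-s/\kappa}g(y+s)\,ds.\tag{6}$$

This $P$ is nonincreasing and satisfies $g+\kappa P'=P$.

**An inequality.** The function $s/\ln(1+s)=\int_0^1(1+s)^\theta d\theta$ is concave. Comparing it with its chord on $[0,\alpha]$ gives, for $\alpha>0$ and $\eta\in[0,1]$,

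$$1\le w\le\frac\alpha{\ln(1+\alpha)}\quad\Longrightarrow\quad\frac{\alpha\eta}{1+(w-1)\eta}\ge\ln(1+\alpha\eta).\tag{7}$$

## 4. Proof of Theorem 2

Take $1<w\le2$ and

$$b=\eta,\qquad\gamma(\eta)=\frac\eta{1+(w-1)\eta},\qquad R(y,\eta)=y+\kappa\gamma(\eta).$$

The final mean height is $s=\sum_tp_t\gamma(\eta_t)$. With $B=e^{w-2}/w^2$, define

$$\bar Q(s)=\begin{cases}Q(s),&s\le1/w,\\B/s,&1/w\le s\le1,\\Be^{1-s},&s\ge1.\end{cases}$$

**Lemma 7.** $1-X\le\bar Q(s)$.

*Proof.* Assume $s>0$. Let $\zeta_t=(w\eta_t+Z_t)/(1+(w-1)\eta_t)$. Let ζ be the average of the $\zeta_t$ with weights $p_t\gamma(\eta_t)/s$. Lemma 6 gives $0<\zeta\le w$ and $\mathbb E\zeta\le1$. By (4) and convexity of $1/\zeta$, we have $1-X\le\mathbb EQ(s/\zeta)$. We now use the inequality $e^{-1/v}\le v/e$ for $v>0$.

Suppose $s\le1/w$. Log-concavity gives $Q(\sigma)\le Q(s)e^{-\theta(\sigma-s)}$, where $\theta=-Q'(s)/Q(s)\le w$. Since $\theta s\le1$, Jensen's inequality gives

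$$\mathbb Ee^{-\theta s/\zeta}\le\mathbb E(\zeta/e)^{\theta s}\le e^{-\theta s}.$$

Hence $\mathbb EQ(s/\zeta)\le Q(s)$.

For every σ we have $Q(\sigma)\le ewB\,e^{-w\sigma}$. So $Q(s/\zeta)\le B\zeta/s$, which settles $1/w\le s\le1$.

For $s\ge1$, use $\zeta\le w$ to get $Q(s/\zeta)\le ewB\,e^{-w/\zeta}e^{1-s}\le B\zeta e^{1-s}$. ∎

Let $G=1-\bar Q$. Its derivative $g$ is continuous and equals 1 on $[0,1-1/w]$. On the three later pieces, $-g'/g$ equals $w$, $2/s$ and $1$, so it is always at least 1. In particular $G$ is concave, and Lemma 7 with Jensen's inequality gives (1).

### 4.1 Every κ

Define $P$ by (6). Put $c_w=P(0)<1$ and $\alpha=1/c_w-1$. We have $-\bar Q'/\bar Q\ge1$, strictly on $(0,1)$, so $G(s)>1-e^{-s}$ for $s>0$. Hence

$$c_w=\frac1{\kappa^2}\int_0^\infty e^{-s/\kappa}G(s)\,ds>\frac1{1+\kappa}.$$

**Claim.** $c_w$ is achievable whenever $w\le\alpha/\ln(1+\alpha)$.

On $[0,1-1/w]$ we have $g=1$ and $P\le c_w$. Beyond that interval, $P\le g/(1+\kappa)$. So $g\ge(1+\alpha)P$ everywhere, that is, $\kappa P'\le-\alpha P$. By (7),

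$$\int_y^zP\ge\kappa P(z)\,\frac{e^{\alpha\gamma(\eta)}-1}\alpha\ge\kappa\eta P(z).\tag{8}$$

This is (5), so Lemma 5 proves the claim.

As $w\downarrow1$ we have $\alpha\to\kappa$, and $\kappa/\ln(1+\kappa)>1$. So the claim applies to some $w>1$, which proves the first part of Theorem 2. The table uses $w=1.18$ at κ=1/2 and $w=1.7$ at κ=2.

### 4.2 The case κ=1

Take $w=1/\ln2$, $k=w-1$ and $y_1=1-\ln2$. With $P$ as in (6),

$$P(0)=1-\frac2e+\frac{2/e-e^{w-2}/2}{w+1}+B\int_{\ln2}^1\frac{e^{-s}}{s^2}ds+\frac B{2e}=0.55226\ldots$$

Here $B\approx0.27518$ and the integral is approximately $0.19418$.

On $[0,y_1]$ we have $P(y)=1-Ae^y$, where $A=1-P(0)$. Define $y_0<y_1$ by $Ae^{y_0}=1/2$. We use the modified price

$$\tilde P(y)=P(y)-0.01\,(1-e^{y-y_0})^+.$$

It is continuous and decreasing, and $\tilde P(0)>0.551$. It remains to check (5) for $\tilde P$.

On $[y_0,\infty)$ we have $\tilde P=P$ and $g\ge2P$. So (8) with $\alpha=1$ proves (5) for $y\ge y_0$.

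Now let $y<y_0$. Inverting γ gives

$$\eta=\int_y^z\frac{ds}{(1-k(z-s))^2},\qquad z-y\le\ln2.$$

Use this to write both sides of (5) as integrals over $[y,z]$. The previous case covers the part above $y_0$. Since $\tilde P\le P$, it suffices to show, for $y\le s\le\min\{z,y_0\}$, that

$$e^s(g+\tilde P')(s)\ge e^zP(z)\,K(z-s),\qquad\text{where }K(v)=\frac{e^{-v}}{(1-kv)^2}.$$

The function $e^sP(s)$ increases up to $y_0$, where it equals $1/(4A)$, and is nonincreasing afterwards. So the left side is

$$e^sP(s)+0.01e^{2s-y_0}\ge P(0)+0.02A>0.561.$$

The function $K$ is log-convex, with $K(0)=1$, $K(y_1)<0.99$ and $K(\ln2)=w^2/2<1.041$. There are two cases.

- If $z\le y_1$, the right side is at most $1/(4A)<0.559$.
- If $z\ge y_1$, it is at most $1.041\cdot\frac e2(1-\frac{Ae}2)<0.554$.

Thus (5) holds, and Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 3

Take $w=\infty$ and $b=\eta$. Regard η and $Z$ as step functions of τ, and let $x(\tau)=1-q(\tau)$. Then (3) becomes

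$$x'=\frac\eta{\eta/(1-x)+Z}.$$

Replacing $Z$ by $1-\eta$ defines a deterministic path:

$$\bar x'=\rho(\bar x,\eta),\qquad\bar x(0)=0,\qquad\rho(x,\eta)=\frac{\eta(1-x)}{1-x+\eta x}.$$

### 5.1 Fluctuations cost nothing at low load

**Lemma 8.** $X\ge\min\{\bar x,1/6\}$, where $\bar x$ is the final value of the deterministic path.

*Proof.* Since $x$ is nondecreasing, it suffices to prove $\mathbb Ex\ge\bar x$ as long as $\bar x\le1/6$. Ignore periods with η=0, in which nothing moves.

Write $\rho=\bar x'$, $\bar q=1-\bar x$ and $h=\rho/\bar q\le1$. Put

$$\zeta=\frac{\eta/\bar q+Z}{\eta/\bar q+1-\eta},$$

so that $\mathbb E\zeta\le1$. Define a slowed path by $\tilde x(0)=0$ and

$$\tilde x'=\rho\min\{v,3\},\qquad v=\frac1\rho\cdot\frac\eta{\eta/(1-\tilde x)+Z}.$$

The speed of $x$ is decreasing in $x$, so $\tilde x\le x$. Also $\tilde x\le3\bar x\le1/2$. With $\xi=\tilde x-\bar x$,

$$\frac\rho v=\rho\zeta+h^2\xi+\frac{h^2\xi^2}{1-\tilde x}.$$

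For $\tilde v=\min\{v,3\}$ we have $\tilde v-1\ge1-1/v+(\tilde v-1)^2/4$. Since $\xi'=\rho(\tilde v-1)$, it follows that

$$\xi'+h^2\xi\ge\rho(1-\zeta)+\frac{\xi'^2}{4\rho}-2h^2\xi^2.$$

Let $\lambda=\exp\int h^2$. Since $h^2\le h$, we have $1\le\lambda\le1/\bar q\le6/5$. Let $I=\int\xi'^2/\rho$, integrated up to the time under consideration. By Cauchy–Schwarz, $\xi^2\le I/6$ up to that time. Multiply the last display by λ and integrate, using $\int\lambda h^2\le1/5$:

$$\lambda\xi\ge\int\lambda\rho(1-\zeta)+\frac I4-\frac I{15}.$$

Both λ and ρ are deterministic, so $\mathbb E\xi\ge0$. ∎

### 5.2 The key inequality

For $x\in[0,1)$, define

$$x_*=1-\frac\kappa{e^\kappa-1},\qquad f(x)=(1-e^{-\kappa})\,e^{-(x_*-x)^+/\kappa},$$

$$V(x)=\int_x^1f,\qquad L=1-x-V,\qquad a=V/L,\qquad\varphi=-\ln L.$$

Note that $0<x_*\le\kappa/2$. Direct calculation gives the following.

- For $x\le x_*$: $V=\kappa(1-f)$ and $\varphi'=a/\kappa$. In particular $V(0)=\kappa U(\kappa)$.
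- For $x\ge x_*$: $L=e^{-\kappa}(1-x)$, $a=a_*:=e^\kappa-1$ and $\varphi'=1/(1-x)$.

Since $f$ is nondecreasing, so is its average $V/(1-x)$, and hence so is $a$. Therefore φ is increasing and convex, and it tends to infinity as $x\to1$. Put

$$D(x,\eta)=\kappa\varphi'(x)\rho(x,\eta).$$

**Lemma 9.** Let κ be sufficiently small. If $\varphi(z)=\varphi(x)+D(x,\eta)$, then $e^{D(x,\eta)}-1\ge\eta\,a(z)$.

*Proof.* Assume η>0, and write $D=D(x,\eta)$.

For $x\ge x_*$, we have $D=\kappa\eta/(1-x+\eta x)$, which is nondecreasing in $x$. At $x=x_*$ the claim is (7) with $\alpha=a_*$ and $w=1/(1-x_*)=a_*/\ln(1+a_*)$. This settles $x\ge x_*$.

Now let $x<x_*$. Put $k=x/(1-x)$ and $j=k/a(x)$, so that $D=a(x)\eta/(1+k\eta)$. The claim is equivalent to

$$F(j,D):=\ln\frac{e^D-1}D+\ln(1-jD)\ \ge\ \ln\frac{a(z)}{a(x)}.\tag{9}$$

Let $\delta=(x_*-x)/\kappa\le1/2$, and let $j_*$ be the value of $j$ at $x_*$. All $O(\cdot)$ constants below are absolute.

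On $[0,x_*]$ we have $a=\kappa(1+O(\kappa))$ and $(\ln a)'=(1-f)/L-f/V=O(1)$. Hence $a(x)=a_*(1+O(\kappa\delta))$. It follows that

$$j_*=\tfrac12+O(\kappa),\qquad j_*-j=\delta(1+O(\kappa)),$$

$$D\le a(x)(1-x)=\kappa(1+O(\kappa\delta)),\qquad\varphi(x_*)-\varphi(x)\le0.6\kappa.$$

*Left side of (9).* The function $F(j_*,\cdot)$ vanishes at $0$ and at κ. Its second derivative on $[0,2\kappa]$ is $\frac1{12}-\frac14+O(\kappa)$. Also $\partial F/\partial j\le-D$. Therefore

$$F(j,D)\ge D(\kappa-D)\big(\tfrac1{12}+O(\kappa)\big)+\delta D-O(\kappa\delta D).$$

*Right side of (9).* At the point $x$,

$$\frac{d\ln a}{d\varphi}=1-\frac f{(1-f)a}=1-e^{-\delta}+O(\kappa\delta).$$

The same upper bound holds throughout $[x,x_*]$, and $a$ is constant beyond $x_*$. So the right side is at most

$$(1-e^{-\delta})\min\{D,0.6\kappa\}+O(\kappa\delta D).$$

If $D\le0.8\kappa$, the left side minus the right side is at least $D\,[\kappa/70+\delta^2/3-O(\kappa\delta)]$. This is nonnegative for small κ, since $C\kappa\delta\le\delta^2/3+C^2\kappa^2$.

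If $D\ge0.8\kappa$, use $\kappa-D\ge-O(\kappa^2\delta)$. The difference is then at least $\delta D\,[1/4-O(\kappa)]\ge0$. ∎

### 5.3 The raising map

Define $z=R(y,\eta)$ by

$$\varphi(z)=\varphi(y)+\min_{x\ge y}D(x,\eta).$$

The minimum can be taken over $[y,\max\{y,x_*\}]$, so $R$ is continuous. Convexity of φ gives $z-y\le\kappa\rho(y,\eta)\le\kappa\eta$.

*Condition (1).* Let $\hat x(\tau)$ be such that $\varphi(\hat x)$ is the current mean of $\varphi(H)$ over the slots. The slot being raised is lowest, so its height is at most $\hat x$. By the definition of $R$, this gives $\hat x'\le\rho(\hat x,\eta)$. Since ρ is nonincreasing in $x$, we get $\hat x\le\bar x$.

The mean height is at most $\hat x$, by convexity of φ. So Lemma 8 and Jensen's inequality give (1) with $G(y)=\min\{y,1/6\}$.

*Slack.* Define

$$S=z-y-V(y)+(1-\eta)V(z)=L(y)-L(z)-\eta V(z).$$

Apply Lemma 9 at the minimizing $x$ and use that $a$ is nondecreasing. This gives $L(y)/L(z)-1\ge\eta a(z)$, so $S\ge0$.

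If $x_*+\kappa\le y\le1/6$, we have more. Here $D(y,\eta)-D(x_*,\eta)\ge\kappa^2\eta(1-\eta)$ and $1+\eta a_*\le e^{D(x_*,\eta)}$. So for small κ,

$$S=L(y)\big[1-e^{-D(y,\eta)}(1+\eta a_*)\big]\ge\tfrac12\kappa^2\eta(1-\eta).\tag{10}$$

### 5.4 The price function

We spend the slack (10) to bring the price to zero before height 1/6. Let

$$d(y)=\frac{\kappa^2}4\big(e^{(y-x_*)/\kappa-2}-1\big)^+,\qquad P=\frac{(V-d)^+}\kappa.$$

Then $P$ is continuous and nonincreasing, and $P(0)=U(\kappa)$.

Condition (2) is trivial if $P(y)=0$. Otherwise $d(y)<V(y)\le\kappa$, so for small κ

$$z\le x_*+3\kappa+\kappa\ln(1+4/\kappa)\le1/6.$$

It then suffices to show $S\ge(1-\eta)d(z)-d(y)$. If $d(z)=0$, this follows from $S\ge0$.

If $d(z)>0$, then $y\ge x_*+\kappa$. Put $v=((y-x_*)/\kappa-2)^+$. Since $(1-\eta)e^\eta\le1$,

$$\begin{aligned}(1-\eta)d(z)-d(y)&\le\frac{\kappa^2}4\big[(1-\eta)(e^{v+\eta}-1)-(e^v-1)\big]\\&\le\frac{\kappa^2}4(1-\eta)(e^\eta-1)\le\frac{\kappa^2}2\eta(1-\eta).\end{aligned}$$

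By (10), condition (2) holds. Lemma 5 shows that $U(\kappa)$ is achievable, and Theorem 1 shows that it is optimal. ∎

## 6. Proof of Theorem 4

Theorem 1 gives the upper bound, since $\kappa U(\kappa)=1-\frac1{2\kappa}+O(\kappa^{-2})$.

For the lower bound, let κ be large and take

$$\varepsilon=\kappa^{-1/5},\qquad w=1/\varepsilon,\qquad b=\min\{\eta,\varepsilon^4\},\qquad R(y,\eta)=y+\kappa b.$$

The mean height is $s=\sum_tp_tb_t$, and we may assume $s>0$. Let ζ be the average of $\varepsilon^3+Z_t$ with weights $p_tb_t/s$. By (4), $1-X\le\mathbb EQ(s/\zeta)$.

Each summand of $Z_t$ lies in $[0,\varepsilon^3]$. By convexity,

$$\exp\big(\varepsilon^{-2}b_{vt}\min\{M_v,w\}\big)\le1+\frac{e^\varepsilon-1}{\varepsilon^3}\,b_{vt}M_v.$$

Multiply over $v\ne u$, expand the product and apply Lemma 6. This gives

$$\mathbb Ee^{Z_t/\varepsilon^2}\le\exp\frac{e^\varepsilon-1}{\varepsilon^3}\le\exp(\varepsilon^{-2}+\varepsilon^{-1}).$$

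By Jensen's and Markov's inequalities, $\mathbb P(\zeta>1+2\varepsilon)\le\nu:=e^{\varepsilon-1/\varepsilon}$. Hence (1) holds with the concave function

$$G(s)=(1-\nu)\Big(1-Q\Big(\frac s{1+2\varepsilon}\Big)\Big).$$

Define $P$ by (6). Since $-Q'\ge Q$, we have $\kappa P(y)\le\int_y^\infty g\le(1+2\varepsilon)g(y)$. So $P'=(P-g)/\kappa\le-P/2$ for large κ. We check (5) in two cases.

- If $\eta\le\varepsilon^4$, then $z-y=\kappa\eta$, and (5) follows because $P$ is nonincreasing.
- Otherwise $z-y=1/\varepsilon$, and $\int_y^zP\ge2(e^{1/(2\varepsilon)}-1)P(z)\ge\kappa P(z)$ for large κ.

Finally, $\int_0^\infty Q=(1+\varepsilon^2)/2$. By Lemma 5, the competitive ratio is at least

$$\begin{aligned}\kappa P(0)&\ge\int_0^\infty\Big(1-\frac s\kappa\Big)g(s)\,ds\\&=(1-\nu)\Big(1-\frac{(1+2\varepsilon)(1+\varepsilon^2)}{2\kappa}\Big)=1-\frac1{2\kappa}-O(\kappa^{-6/5}).\qquad∎\end{aligned}$$

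**Open question.** Is $U(\kappa)$ achievable for every κ? A positive answer at κ=1 would fix the optimal ratio of the Mehta–Panigrahi problem at $0.5838\ldots$

## References

1. B. Barrientos, D. Freund, D. Saban. Online matching and market imbalance. arXiv:2502.07731, 2025.
2. A. Mehta, B. Waggoner, M. Zadimoghaddam. Online stochastic matching with unequal probabilities. SODA 2015.
3. R. Udwani. Online matching with arbitrary stochastic rewards. arXiv:2611.03598, 2026.
4. Z. Huang, Q. Zhang. Online primal dual meets online matching with stochastic rewards: configuration LP to the rescue. STOC 2020.
5. Z. Huang, H. Jiang, A. Shen, J. Song, Z. Wu, Q. Zhang. Online matching with stochastic rewards: advanced analyses using configuration linear programs. arXiv:2309.10289, 2023.
6. A. Mehta, D. Panigrahi. Online matching with stochastic rewards. FOCS 2012.
7. N. Devanur, K. Jain, R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
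8. J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan, M. Pál. Online ad assignment with free disposal. WINE 2009.
9. R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan, Y. Zhong. Improved online correlated selection. FOCS 2021.
10. Z. Huang, X. Shu, S. Yan. The power of multiple choices in online stochastic matching. STOC 2022.
11. R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
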